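\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Hodge cycles on products]{Hodge cycles on products of varieties of generalized Kummer type and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Hodge conjecture for arbitrary products of projective hyperk\"ahler varieties of generalized Kummer type, CM abelian varieties and simple abelian varieties of dimension at most five, excluding fourfolds whose endomorphism algebra is a quartic CM field. We also obtain the Hodge conjecture for all powers of every abelian variety of dimension at most five, with no exception, and cases of the Tate conjecture. The proofs rest on recent constructions of cycles by Markman and by OpenAI.
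\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Hodge conjecture for products. A projective hyperk\"ahler variety is \emph{of generalized Kummer type} if it is a deformation of a generalized Kummer variety of dimension at least $4$. Xu \cite{Xu} computed the Chow motives of generalized Kummer varieties. He deduced the Hodge conjecture for all their products from the case of products of abelian surfaces \cite{RM}.

After deformation, the abelian surface is replaced by an abelian fourfold of Weil type \cite{OG,Ma23}. Floccari and Fu \cite{FF} and Wen and Wen \cite{WW} have recently proved the Hodge conjecture for the powers of a single variety of generalized Kummer type. Certain products with Hodge-similar factors are treated in \cite[Corollary 13.4]{FFb}. For abelian varieties, Markman \cite{Ma25} proved the conjecture in dimension at most five. Powers are treated in \cite{Fl} for Weil fourfolds of discriminant $1$, and in \cite{Li} for CM fourfolds. Such statements do not pass formally to products, which can carry Hodge classes not generated by those on the powers of the factors.

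We call a simple complex abelian variety $A$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $A$ is of CM type;
\item[(b)] $\dim A\leq 5$, and $A$ is not a fourfold for which $\End^0(A)$ is a quartic CM field;
\item[(c)] $A$ is of Albert type I or II, and its Hodge group is the centralizer of $\End^0(A)$ in the symplectic group;
\item[(d)] $\End^0(A)$ is an imaginary quadratic field, acting on $H^{1,0}(A)$ with multiplicities $(1,k)$, where $2\leq k\leq 8$.
\end{itemize}

\begin{theorem}\label{thm1.1}
Let $A$ be an abelian variety all of whose simple factors are admissible. Then the Hodge conjecture holds for $A$.
\end{theorem}

There is no restriction on the number of factors or on the relations between their endomorphism algebras. The fourfolds excluded in (b) can be handled when little else is present.

\begin{corollary}\label{cor1.2}
The Hodge conjecture holds for all powers of every complex abelian variety of dimension at most five.
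\end{corollary}

We give two applications. The first extends Xu's theorem on products.

\begin{theorem}\label{thm1.3}
Let $X_1,\dots,X_r$ be projective varieties of generalized Kummer type, and let $A$ be as in Theorem \ref{thm1.1}. Then the Hodge conjecture holds for $X_1\times\cdots\times X_r\times A$.
\end{theorem}

The second is arithmetic.

\begin{theorem}\label{thm1.4}
Suppose moreover that $X_1,\dots,X_r$ and $A$ are defined over a finitely generated subfield of $\C$. Suppose that every simple factor of $A_\C$ satisfies (a) or (b), and that none is a fourfold with endomorphism algebra $\Q$. Then the Tate conjecture holds for $X_1\times\cdots\times X_r\times A$.
\end{theorem}

The method is to replace the motivic Galois group by the kernel $N$ of its action on CM motives. We show that, on each admissible factor, $N$ is the derived group of the Mumford--Tate group. We then show that these derived groups are independent. Treating centre and derived group separately is a familiar idea \cite{Ha,MZ99,Co}. The use of auxiliary factors to adjust a discriminant goes back to Schoen \cite{Sc}. The Kuga--Satake varieties that we need were studied by van Geemen \cite{vG} and Galluzzi \cite{Ga}.

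The result has clear limits. We construct no new basic cycles. What we prove is that those of \cite{Ma25,OA1,OA2} generate all Hodge classes on the abelian varieties above. These works, like \cite{FF,WW}, are recent preprints, and we use their theorems as stated below. The Kuga--Satake theorem \cite{OA2} is needed only for fourfolds of Mumford type and for multiplicities $(1,k)$ with $k\geq4$. We could not remove the exception in (b); see Remark \ref{rem}. Nor do we settle the questions on Chow motives and smash-nilpotence considered in \cite{Xu}.

\medskip
\emph{Convention}: Varieties are complex, except in Section 3.2. Cohomology has rational coefficients unless indicated. Inclusions of algebraic groups are checked on complex points.

\section{The motivic Galois group of a product}

The aim of this section is Theorem \ref{main}, which implies Theorem \ref{thm1.1}.

\subsection{A normal subgroup}

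Consider the category of homological motives generated by abelian varieties. By \cite{Lie,Ja} it is semisimple and, after the usual change of signs, Tannakian. Let $\mathscr G$ be its group for the Betti fibre functor. Let $\mathscr M\subset\mathscr G$ be the Mumford--Tate group of the corresponding category of Hodge structures.

For an abelian variety $A$, denote by $M(A)\subset G(A)$ the images of these groups in $\mathrm{GL}(H^1(A))$. Both are reductive. Their invariants in $H^{2p}(A^n)(p)$ are the Hodge classes and the algebraic classes respectively. Hence $M(A)=G(A)$ if and only if the Hodge conjecture holds for all powers of $A$.

\begin{theorem}[\cite{OA1}]\label{CM}
The Hodge conjecture holds for all CM abelian varieties.
\end{theorem}

Let $\mathscr N\subset\mathscr G$ be the subgroup acting trivially on $H^1(B)$ for every CM abelian variety $B$. We use the following notation:
\begin{itemize}
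\item $N(A)$ is the image of $\mathscr N$ in $G(A)$;
\item $D(A)$ is the derived group of $M(A)$, and $\dd(A)$ is its Lie algebra;
\item $\Hg(A)\subset M(A)$ is the Hodge group;
\item $S(A)$ is the centralizer of $\End^0(A)$ in the symplectic group of a polarization.
\end{itemize}
The group $D(A)$ is connected. Since CM abelian varieties have commutative Mumford--Tate groups, $\mathscr M^{\mathrm{der}}\subset\mathscr N$. Also $\mathscr N$ acts trivially on $\Q(-1)$, which is $H^2$ of a CM elliptic curve. It therefore fixes every algebraic class, and
\begin{equation}\label{incl}
D(A)\subset N(A)\subset S(A).
\end{equation}

\begin{lemma}\label{crit}
Assume that $N(A)=D(A)$. Then $G(A)=M(A)$, and $N(A')=D(A')$ for every isogeny factor $A'$ of $A$.
\end{lemma}
\begin{proof}
By Theorem \ref{CM}, $M(B)=G(B)$ for every CM abelian variety $B$. So $\mathscr M\to\mathscr G/\mathscr N$ is surjective, and $G(A)=M(A)N(A)=M(A)$. The groups $N(A')$ and $D(A')$ are the images of $N(A)$ and $D(A)$, which gives the second assertion.
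\end{proof}

Let $\mu$ be the derivative of the Hodge cocharacter. It acts by $1$ on $H^{1,0}$ and by $0$ on $H^{0,1}$. Write $\mu=\mu'+z$, with $\mu'$ in the derived algebra and $z$ central. The Weil operator induces a Cartan involution of $\dd(A)_\R$. So $\mu'$ has a nonzero component exactly in the noncompact simple factors of $\dd(A)_\R$. By the minimality of $M(A)$, every nonzero rational ideal of $\dd(A)$ contains such a factor.

\begin{lemma}\label{hom}
Let $A$ be simple, and assume that $\mu'$ acts nontrivially on every irreducible $\mathscr M^{\mathrm{der}}_\C$-constituent of $H^1(A,\C)$. If one of these constituents occurs in $H^1(A',\C)$, then $A$ is an isogeny factor of $A'$.
\end{lemma}
\begin{proof}
The space $P=\Hom_{\mathscr M^{\mathrm{der}}}(H^1(A),H^1(A'))$ is a nonzero rational Hodge structure of weight $0$.

Let $U$ be an irreducible $\mathscr M_\C$-constituent of $H^1(A\times A',\C)$ on which $\mu'\neq0$. It remains irreducible under the derived group, and $z$ acts on it by a scalar. Since $\mu'$ has trace zero, $\mu$ is not scalar on $U$, so it has both eigenvalues $0$ and $1$. Thus $z=1-a$ on $U$, where $a$ is the largest eigenvalue of $\mu'$. This scalar depends only on the restriction of $U$ to the derived group.

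It follows that $z$, and hence $\mu$, acts by zero on $P_\C$. So $P$ consists of morphisms of Hodge structures. A nonzero one is injective, because $A$ is simple.
\end{proof}

\subsection{Calculation of the groups}

We recall the Hodge groups involved. See \cite{MZ95} for fourfolds, \cite[\S2]{MZ99} for the other dimensions up to five, and \cite{Ri} for case (d).

\begin{theorem}[\cite{MZ95,MZ99,Ri}]\label{list}
An admissible $A$ which is not of CM type belongs to one of the following four classes.
\begin{itemize}
\item[(1)] $A$ has type I or II, and $D(A)=S(A)$.
\item[(2)] $A$ is a fourfold of type III. Here $S(A)_\C=\mathrm O_4$ acts by two copies of its standard representation, and $D(A)_\C=\mathrm{SO}_4$.
\item[(3)] $A$ is a fourfold of Mumford type: $\End^0(A)=\Q$, and $D(A)_\C$ is the image of $\mathrm{SL}_2^3$ acting on $\C^2\otimes\C^2\otimes\C^2$.
\item[(4)] $\End^0(A)=K$ is imaginary quadratic, with multiplicities $(p,q)$ equal to $(2,2)$, $(2,3)$ or $(1,k)$, $2\leq k\leq8$. Here $S(A)$ is a unitary group and $D(A)$ is the special unitary group.
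\end{itemize}
If $A$ is a simple fourfold and $\End^0(A)=E$ is a quartic CM field, then $\Hg(A)=S(A)$, the unitary group of a hermitian plane over $E$.
\end{theorem}

The real Lie algebras and the constituents of $H^1(A,\C)$ are as follows.
\[
\begin{array}{c|l|l}
 & \dd(A)_\R & \text{irreducible constituents}\\ \hline
(1) & \mathfrak{sp}_{2m}(\R)^{e} & \text{the standard module of each factor}\\
(2) & \mathfrak{sl}_2(\R)\times\mathfrak{su}(2) & \C^2\otimes\C^2\\
(3) & \mathfrak{sl}_2(\R)\times\mathfrak{su}(2)^2 & \C^2\otimes\C^2\otimes\C^2\\
(4) & \mathfrak{su}(p,q),\ p+q\geq3 & \text{the standard module and its dual}
\end{array}
\]
In every row the hypothesis of Lemma \ref{hom} on $\mu'$ holds. Moreover $\dd(A)$ is simple over $\Q$. In row (1) it is a restriction of scalars of an absolutely simple algebra, and in the other rows it has only one noncompact factor.

Let $B$ be a polarized abelian sixfold with an action of an imaginary quadratic field $K$ of multiplicities $(3,3)$. Assume that the Rosati involution induces complex conjugation on $K$. The polarization defines a $K$-hermitian form of signature $(3,3)$. Its determinant in $\Q^\times/\mathrm{Nm}(K^\times)$ is the \emph{discriminant} of $B$.

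\begin{theorem}[\cite{Ma25}]\label{weil}
If the discriminant is $-1$, then the subspace $\bigwedge^6_KH^1(B)\subset H^6(B)$ consists of algebraic classes.
\end{theorem}

\begin{lemma}\label{small}
We have $N(A)=D(A)$ in classes (1) and (2), and in class (4) when $p,q\leq3$.
\end{lemma}
\begin{proof}
Class (1) follows from \eqref{incl}.

In class (2), choose an imaginary quadratic subfield $K$ of the definite quaternion algebra $\End^0(A)$. Its multiplicities are $(2,2)$, since some endomorphism exchanges its two eigenspaces. So in all remaining cases $K$ acts with $p,q\leq3$ and $p+q\leq5$, and the Rosati involution induces conjugation on it.

Let $C$ and $\overline C$ be elliptic curves with $K$-actions of multiplicities $(1,0)$ and $(0,1)$, and put
\[
B=A\times C^{3-p}\times\overline C^{\,3-q}.
\]
A product polarization has negative determinant. There is at least one elliptic factor, and multiplying its polarization by a positive integer multiplies the determinant by that integer. So we can arrange that the discriminant is $-1$.

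By Theorem \ref{weil}, $\mathscr N$ acts trivially on $\bigwedge^6_KH^1(B)$. It acts trivially on the elliptic factors too, so $\det_K=1$ on $N(A)$. In classes (2) and (4), the kernel of $\det_K$ on $S(A)$ is $D(A)$.
\end{proof}

For the other cases we use the Kuga--Satake construction. Let $V$ be a polarized Hodge structure of weight $2$ with $h^{2,0}=1$, and let $C^+=C^+(V)$ be its even Clifford algebra. The Kuga--Satake variety $A_V$ has $H^1(A_V)=C^+$, and $M(A_V)\subset\mathrm{GSpin}(V)$ acts by left multiplication. A non-isotropic vector $v_0\in V$ gives an embedding of Hodge structures
\[
\kappa:V\longrightarrow\End(C^+)(-1)\cong H^1(A_V)^{\otimes2},\qquad \kappa(v)(x)=vxv_0 .
\]

\begin{theorem}[\cite{OA2}]\label{KS}
If $V$ is the transcendental cohomology of a projective K3 surface $Y$, then $\kappa$ is induced by an algebraic cycle on $Y\times A_V\times A_V$.
\end{theorem}

\begin{lemma}\label{spin}
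If $V$ is irreducible and $\dim V\leq19$, then $N(A_V)\subset\Spin(V)$.
\end{lemma}
\begin{proof}
Give the form on $V$ the signature $(2,\dim V-2)$. It embeds in the rational K3 lattice by the Hasse--Minkowski theorem, since the codimension is at least $3$. By surjectivity of the period map and irreducibility, $V$ is the transcendental cohomology of a K3 surface. This surface is projective because $V^\perp$ contains a positive vector.

The projector onto $V$ is algebraic, so the dual quadratic form $q^\vee\in V\otimes V$ is algebraic. By Theorem \ref{KS}, $(\kappa\otimes\kappa)(q^\vee)$ is an algebraic class on $A_V^4$. Therefore $N(A_V)$ fixes this tensor and preserves the subspace $\kappa(V)$.

Let $g\in N(A_V)$. Right multiplications by $C^+$ are Hodge endomorphisms, so $g$ commutes with them. Thus $g$ is left multiplication by a unit $c\in C^+_\C$. Since $g\kappa(v)g^{-1}$ sends $1$ to $cvc^{-1}v_0$, we get $cV_\C c^{-1}=V_\C$. So $c\in\mathrm{GSpin}(V)$. It scales the polarization of $A_V$ by its spinor norm, which must be $1$ by \eqref{incl}.
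\end{proof}

\begin{lemma}\label{large}
We have $N(A)=D(A)$ in class (3), and in class (4) for multiplicities $(1,k)$, $2\leq k\leq8$.
\end{lemma}
\begin{proof}
In each case we find $V$ such that $N(A_V)=D(A_V)$ and $A$ is an isogeny factor of $A_V$. Lemma \ref{crit} then applies.

\emph{Class (3).} Take $V=\dd(A)(-1)$, with the Killing form. It is irreducible, with Hodge numbers $(1,7,1)$. We have an orthogonal decomposition $V_\C=V_1\oplus V_2\oplus V_3$ into three-dimensional spaces, and the Hodge group acts through $\prod\mathrm{SO}(V_i)$. The inverse image of this product in $\Spin(V_\C)$ is connected, since $-1\in\Spin(V_1)$. It is therefore $D(A_V)_\C$.

Let $\omega_i$ be the Clifford product of an orthonormal basis of $V_i$. The map $x\mapsto\omega_ixv_0$ commutes with $M(A_V)$, so it lies in $\End^0(A_V)\otimes\C$. Hence every $c\in N(A_V)\subset\Spin(V)$ satisfies $c\omega_ic^{-1}=\omega_i$. Under the equivariant identification of the Clifford algebra with the exterior algebra, $\omega_i$ spans $\bigwedge^3V_i$. So $c$ preserves $V_i$ and has determinant $1$ on it. This proves $N(A_V)=D(A_V)$.

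The spin representation of $\Spin(V_\C)$ restricts to two copies of $\C^2\otimes\C^2\otimes\C^2$. By Lemma \ref{hom}, $A$ is an isogeny factor of $A_V$.

\emph{Class (4).} Fix the embedding of $K$ which has multiplicity $1$ in $H^{1,0}(A)$. Let $C$ be an elliptic curve on whose $H^{1,0}$ the field $K$ acts by this embedding, and take
\[
V=H^1(A)\otimes_KH^1(C).
\]
Then $V_\C=U\oplus\overline U$, where $U$ has $h^{2,0}=1$ and $h^{1,1}=k$. The derived group acts through $\mathrm{SL}(U)$, and $\overline U\cong U^\vee$ is not isomorphic to $U$. So $V$ is irreducible of dimension $2k+2\leq18$, and $U$ is maximal isotropic.

A nonzero purely imaginary element of $K$ defines $j\in\mathfrak{so}(V)\subset C^+$. Left multiplication by $j$ is a Hodge endomorphism of $C^+$. By Lemma \ref{spin}, $N(A_V)$ lies in the centralizer of $j$ in $\Spin(V_\C)$, which is
\[
\widetilde{\mathrm{GL}}(U)=\{(g,\delta)\in\mathrm{GL}(U)\times\C^\times:\delta^2=\det g\}.
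\]
Both half-spin representations occur in $C^+_\C$. So the constituents of $C^+_\C$ under this group are the $\bigwedge^iU\otimes\delta^{-1}$, for $0\leq i\leq k+1$. Also $D(A_V)_\C=\ker\delta\cong\mathrm{SL}(U)$.

The invariants of $D(A_V)$ in $C^+$ form a Hodge substructure with commutative Mumford--Tate group. They are the $H^1$ of a CM isogeny factor of $A_V$, so $\mathscr N$ acts trivially on them. Their complexification contains the constituent with $i=0$. Thus $\delta=1$ on $N(A_V)$, and $N(A_V)=D(A_V)$.

Under the derived group, the constituent with $i=1$ also occurs in $H^1(A,\C)$. By Lemma \ref{hom}, $A$ is an isogeny factor of $A_V$.
\end{proof}

We can now pass to products.

\begin{theorem}\label{main}
If all simple factors of $A$ are admissible, then $N(A)=D(A)$ and $G(A)=M(A)$.
\end{theorem}
\begin{proof}
The groups are unchanged by isogenies and by repeating factors. So we may assume $A=A_1\times\cdots\times A_r\times B$, where $B$ is of CM type and the $A_i$ are admissible, not of CM type, and pairwise non-isogenous. By Lemmas \ref{small} and \ref{large},
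\begin{equation}\label{chain}
D(A)\subset N(A)\subset\prod_iN(A_i)=\prod_iD(A_i).
\end{equation}

The semisimple algebra $\dd(A)$ surjects onto each $\Q$-simple algebra $\dd(A_i)$. So there is a unique simple ideal $\mathfrak a_i\subset\dd(A)$ which maps isomorphically onto $\dd(A_i)$, and the other simple ideals map to zero.

Suppose that $\mathfrak a_i=\mathfrak a_j$ with $i\neq j$. The real Lie algebras in different rows of the table are not isomorphic, so $A_i$ and $A_j$ belong to the same row. In each row the set of constituents is stable under all automorphisms of the Lie algebra. Therefore $H^1(A_i,\C)$ and $H^1(A_j,\C)$ have the same constituents under $\dd(A)_\C$. By Lemma \ref{hom}, $A_i$ and $A_j$ are isogenous, a contradiction.

Thus the $\mathfrak a_i$ are distinct, and the two ends of \eqref{chain} have the same Lie algebra. Both are connected, so all the inclusions are equalities. We conclude by Lemma \ref{crit}.
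\end{proof}

We need one fact about the excluded fourfolds.

\begin{lemma}\label{quartic}
Let $A$ be a simple fourfold such that $\End^0(A)=E$ is a quartic CM field. Then every imaginary quadratic subfield $K\subset E$ acts with multiplicities $(1,3)$ or $(3,1)$.
\end{lemma}
\begin{proof}
Fix an embedding of $K$. Let $a,b\in\{0,1,2\}$ be the multiplicities in $H^{1,0}(A)$ of its two extensions to $E$. If both are even, every eigenspace of $E$ has pure Hodge type. Then $A$ is of CM type, which is impossible as $[E:\Q]<8$. If $a=b=1$, then $\bigwedge^2_EH^1(A)\subset H^2(A)$ is a four-dimensional space of divisor classes, whereas $A$ has Picard number $2$. So $a+b$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
By Theorem \ref{main}, it suffices to treat $A=A_0\times C$, where $A_0$ is as in Lemma \ref{quartic} and $C$ is an elliptic curve. Let $G^1\subset G(A)$ be the kernel of the action on $\Q(1)$. Since $M(A)$ contains the scalars, it is enough to show $G^1=\Hg(A)$. By Theorem \ref{list},
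\[
\Hg(A)\subset G^1\subset S(A_0)\times S(C)=\Hg(A_0)\times\Hg(C).
\]
We may assume that the two ends differ. By Goursat's lemma, $\Hg(C)$ is then a quotient of $\Hg(A_0)$ up to isogeny.

The algebra $\dd(A_0)$ is $\Q$-simple of dimension $6$, so $\Hg(C)\neq\mathrm{SL}_2$. Hence $C$ has complex multiplication by a field $K$, and the norm-one torus of $K$ is an isogeny factor of the centre of $\Hg(A_0)$. Let $F$ be the real quadratic subfield of $E$. In terms of character groups, the quadratic character $\varepsilon_{K/\Q}$ occurs in $\mathrm{Ind}_F^{\Q}\,\varepsilon_{E/F}$. Frobenius reciprocity gives $E=FK$.

By Lemma \ref{quartic}, a suitable action of $K$ on $A_0\times C^2$ has multiplicities $(3,3)$. As in Lemma \ref{small}, its Weil classes are algebraic. So $G^1$ lies in the kernel of $(g,t)\mapsto\det_K(g)\,t^2$. Over $\C$, this is the character
\[
\mathrm{GL}_2\times\mathrm{GL}_2\times\mathbb G_m\longrightarrow\mathbb G_m,\qquad (g_1,g_2,t)\longmapsto\det(g_1)\det(g_2)\,t^2 .
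\]
It is primitive, so its kernel is connected of dimension $8$. The subgroup $\Hg(A)$ surjects onto $\Hg(A_0)$, which has dimension $8$. Hence $\Hg(A)$ is the whole kernel, and $G^1=\Hg(A)$.
\end{proof}

\begin{remark}\label{rem}
For $A_0$ as above, $\bigwedge^2_EH^1(A_0)$ is a Hodge structure of CM type. The equality $N(A_0)=D(A_0)$ would say that its motive lies in the category generated by CM abelian varieties, and we cannot prove this in general. Lemma \ref{hom} does not apply to $A_0$ either, since $\mu'$ vanishes on two constituents of $H^1(A_0,\C)$. These are the two reasons for the exception in (b).
\end{remark}

\section{Two applications}

We now return to hyperk\"ahler varieties.

\subsection{Hodge cycles}

Let $X$ be a projective variety of generalized Kummer type. Its third intermediate Jacobian $J(X)$ is an abelian fourfold on which an imaginary quadratic field acts with multiplicities $(2,2)$ \cite{OG,Ma23}.

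\begin{theorem}[{\cite[Theorem 1.2]{FF}, \cite[Theorem 1.3]{WW}}]\label{kum}
The homological motive of $X$ lies in the thick tensor subcategory generated by the motive of $J(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
By Lemma \ref{quartic}, no $J(X_i)$ is one of the fourfolds excluded in (b). So all simple factors of
\[
A'=J(X_1)\times\cdots\times J(X_r)\times A
\]
are admissible, and the Hodge conjecture holds for all powers of $A'$ by Theorem \ref{main}.

By Theorem \ref{kum}, the homological motive of $X=X_1\times\cdots\times X_r\times A$ is a direct summand of a finite sum of Tate twists of motives of powers of $A'$. The inclusion and the projection are algebraic correspondences. The inclusion sends a Hodge class on $X$ to a Hodge class, which is algebraic. Applying the projection shows that the original class is algebraic.
\end{proof}

\subsection{Tate cycles}

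The Mumford--Tate conjecture asserts that the identity component of the $\ell$-adic monodromy group is the Mumford--Tate group, extended to $\Q_\ell$. Over finitely generated subfields of $\C$, it is known for CM abelian varieties \cite{Po}, for elliptic curves \cite{Se}, for simple abelian varieties of prime dimension \cite{Ta,Ch}, and for simple fourfolds with $\End^0\neq\Q$ \cite{MZ95}. If it holds for two abelian varieties, then it holds for their product \cite{Co}.

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Keep the notation of the previous proof. A simple $J(X_i)$ has $\End^0\neq\Q$. So the results just recalled give the Mumford--Tate conjecture for $A'$.

Let $k$ be the given field of definition. Choose a finitely generated extension $k'\subset\C$ over which $A'$ and the correspondences of the previous proof are defined. Let $\alpha\in H^{2p}(X_{\bar k},\Q_\ell(p))$ be Galois invariant. Its image in the cohomology of the powers of $A'$ is invariant under the Galois group of $k'$. It is thus a $\Q_\ell$-linear combination of Hodge classes, and these are algebraic by Theorem \ref{main}.

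Projecting back, $\alpha$ is a $\Q_\ell$-linear combination of classes of cycles on $X_\C$. By specialization these cycles may be taken over $\bar k$. Averaging over their Galois conjugates gives cycles over $k$.
\end{proof}

\begin{thebibliography}{MZ99}

\bibitem[Ch]{Ch} W. Chi, \emph{$\ell$-adic and $\lambda$-adic representations associated to abelian varieties defined over number fields}, Amer. J. Math. 114 (1992).

\bibitem[Co]{Co} J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. 6 (2019).

\bibitem[Fl]{Fl} S. Floccari, \emph{K3 surfaces associated with varieties of generalized Kummer type}, preprint, 2025.

\bibitem[FF]{FF} S. Floccari and L. Fu, \emph{On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type of dimension divisible by four}, arXiv:2610.31740.

\bibitem[FFb]{FFb} S. Floccari and L. Fu, \emph{The hyper-Kummer construction}, arXiv:2607.07528.

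\bibitem[Ga]{Ga} F. Galluzzi, \emph{Abelian fourfold of Mumford-type and Kuga--Satake varieties}, Indag. Math. 11 (2000).

\bibitem[vG]{vG} B. van Geemen, \emph{Half twists of Hodge structures of CM-type}, J. Math. Soc. Japan 53 (2001).

\bibitem[Ha]{Ha} F. Hazama, \emph{Algebraic cycles on nonsimple abelian varieties}, Duke Math. J. 58 (1989).

\bibitem[Ja]{Ja} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).

\bibitem[Li]{Li} N. Li, \emph{The Tate conjecture for powers of abelian fourfolds and the Hodge conjecture for powers of CM fourfolds}, arXiv:2609.27916.

\bibitem[Lie]{Lie} D. Lieberman, \emph{Numerical and homological equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. 90 (1968).

\bibitem[Ma23]{Ma23} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023).

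\bibitem[Ma25]{Ma25} E. Markman, \emph{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415; see also arXiv:2509.23403.

\bibitem[MZ95]{MZ95} B. Moonen and Yu. Zarhin, \emph{Hodge classes and Tate classes on simple abelian fourfolds}, Duke Math. J. 77 (1995).

\bibitem[MZ99]{MZ99} B. Moonen and Yu. Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. 315 (1999).

\bibitem[OG]{OG} K. O'Grady, \emph{Compact tori associated to hyperk\"ahler manifolds of Kummer type}, Int. Math. Res. Not. (2021).

\bibitem[OA1]{OA1} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, github.com/openai/math.

\bibitem[OA2]{OA2} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for K3 surfaces}, preprint, 2026, github.com/openai/math.

\bibitem[Po]{Po} H. Pohlmann, \emph{Algebraic cycles on abelian varieties of complex multiplication type}, Ann. of Math. 88 (1968).

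\bibitem[RM]{RM} J. J. Ram\'on Mar\'{\i}, \emph{On the Hodge conjecture for products of certain surfaces}, Collect. Math. 59 (2008).

\bibitem[Ri]{Ri} K. Ribet, \emph{Hodge classes on certain types of abelian varieties}, Amer. J. Math. 105 (1983).

\bibitem[Sc]{Sc} C. Schoen, \emph{Addendum to: Hodge classes on self-products of a variety with an automorphism}, Compositio Math. 114 (1998).

\bibitem[Se]{Se} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ta]{Ta} S. Tankeev, \emph{Cycles on simple abelian varieties of prime dimension over number fields}, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).

\bibitem[WW]{WW} X. Wen and Y. Wen, \emph{On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type: the remaining cases}, arXiv:2612.01140; see also arXiv:2612.14964.

\bibitem[Xu]{Xu} Z. Xu, \emph{Algebraic cycles on a generalized Kummer variety}, Int. Math. Res. Not. (2018).

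\end{thebibliography}

\end{document}
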